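\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\parHom}[1]{\oplus\textsc{Hom}(#1)}
\newcommand{\paris}{\oplus\textsc{IS}}
\newcommand{\parP}{\oplus\mathrm{P}}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\ret}{ret}
\DeclareMathOperator{\Aut}{Aut}

\title{Counting Homomorphisms to Simple Graphs, modulo 2:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Focke, Goldberg, Roth and \v{Z}ivn\'y [SIDMA'21] classified the complexity of counting homomorphisms, modulo~$2$, to a fixed simple graph whose involution-free reduction has no $K_4$-minor. They also gave a conditional exponential lower bound for the hard cases.

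We give a short and elementary proof of their theorem, including the lower bound. The proof never uses the excluded minor, so it also establishes the Faben--Jerrum conjecture for all simple graphs, a result of Bulatov and Kazeminia [STOC'22]. It needs neither a structure theory for the target graph nor a prime factorisation theorem. Instead, it uses a metric that is additive under graph products to show that gadgets can separate any two vertices while retaining a third.
\end{abstract}

\section{Introduction}

Given graphs $G$ and $H$, a \emph{homomorphism} from $G$ to $H$ is a function $V(G)\to V(H)$ that sends adjacent vertices to adjacent vertices. We write $\hom(G,H)$ for the number of these functions. For a fixed target~$H$, the complexity of deciding whether this number is positive was determined by Hell and Ne\v{s}et\v{r}il~\cite{HN}, and the complexity of computing it by Dyer and Greenhill~\cite{DG}. This paper is about its parity. All graphs are finite and simple, and $|G|=|V(G)|+|E(G)|$.

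\subsection{Counting modulo 2 and Earlier Work}

The problem $\parHom{H}$ asks for $\hom(G,H)\bmod 2$, given~$G$. It belongs to $\parP$, the class of problems that ask for the parity of a $\#\mathrm{P}$ function. As in the work cited below, completeness refers to polynomial-time Turing reductions.

A graph is \emph{involution-free} if it has no automorphism of order~$2$. If $\sigma$ is such an automorphism of~$H$, then $h\mapsto\sigma\circ h$ pairs off all homomorphisms to~$H$ except those whose image consists of fixed points of~$\sigma$. So deleting the vertices moved by~$\sigma$ does not change any parity. Repeating this for as long as possible leaves an involution-free graph~$H^*$ with
\begin{equation}\label{eq:star}
\hom(G,H)\equiv\hom(G,H^*)\pmod 2\qquad\text{for every graph $G$.}
\end{equation}
This \emph{involution-free reduction} was introduced by Faben and Jerrum~\cite{FJ}, who showed that it is unique up to isomorphism. For simple graphs, they conjectured that $\parHom{H}$ is $\parP$-complete whenever $H^*$ has at least two vertices. The conjecture was settled in stages.
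\begin{itemize}\setlength{\itemsep}{0pt}
\item Faben and Jerrum~\cite{FJ} dealt with trees. G\"obel, Goldberg and Richerby dealt with cactus graphs~\cite{cactus} and square-free graphs~\cite{squarefree}.
\item Focke, Goldberg, Roth and \v{Z}ivn\'y~\cite{FGRZ} dealt with $K_4$-minor-free graphs. They classify the possible biconnected components and then assemble gadgets along the block-cut tree.
\item Lagodzinski, G\"obel, Casel and Friedrich~\cite{LGCF} reduced the question to bipartite targets and settled a further class of these.
\item Bulatov and Kazeminia~\cite{BK} proved the whole conjecture, for every prime modulus and with loops allowed. They describe the automorphisms of direct powers of the target by means of prime factorisation, which they extend to bipartite graphs. From this they deduce that primitive-positive definable relations can be added to the target. They then give separate reductions for bipartite and non-bipartite targets.
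\end{itemize}

\subsection{Contributions and Techniques}

Our contribution is a short proof of the following theorem. Here $\paris$ is the problem of computing the parity of the number of independent sets of a graph. The randomised Exponential Time Hypothesis (rETH) asserts that, for some $c>0$, no bounded-error randomised algorithm decides $n$-variable $3$-\textsc{SAT} in time $\exp(cn)$.

\begin{thm}\label{thm:main}
Let $H$ be a simple graph.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item If $|V(H^*)|\le1$, then $\parHom{H}$ has a polynomial-time algorithm.
\item If $|V(H^*)|\ge2$, then there is a polynomial-time reduction from $\paris$ to $\parHom{H}$ that makes a constant number of queries, each of linear size. Consequently, $\parHom{H}$ is $\parP$-complete, and under the rETH it has no algorithm with running time $\exp(o(|G|))$.
\end{enumerate}
\end{thm}

The main theorem of~\cite{FGRZ} is the case in which $H^*$ is $K_4$-minor-free. Unlike~\cite{BK}, we do not treat odd moduli or loops. The only results that we use without proof are Cauchy's theorem on finite groups and the hardness of $\paris$.\footnote{Refutations of the Exponential Time Hypothesis have recently been announced; see~\cite{Gaspers}. If they stand, then the rETH clause is vacuous. We make no use of this. The reduction in Theorem~\ref{thm:main} is unconditional.}

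\begin{thm}[{\cite{Valiant}; \cite[proof of Theorem~1.2]{Dell}}]\label{thm:IS}
The problem $\paris$ is $\parP$-complete. Under the rETH, it cannot be solved in time $\exp(o(m))$ on graphs with $m$ edges.
\end{thm}

\paragraph*{Technical Overview}
We work in a connected bipartite graph $B$, derived from $H^*$, in which distinct vertices have distinct neighbourhoods. A gadget \emph{defines} the set of those vertices of~$B$ to which its root can be mapped in an odd number of ways. The heart of the proof is the following Separation Lemma.
\begin{quote}
\emph{For distinct vertices $u,v,v'$ on one side of $B$, some definable set contains $u$ and exactly one of $v$ and $v'$.}
\end{quote}
With it, we shrink two neighbourhoods until only an induced four-vertex path remains. Such a path encodes independent sets.

To prove the lemma, we represent the pair $(u,v)$ by a single rooted graph $K_{u,v}$ that has no symmetries. If no gadget distinguishes $(u,v)$ from $(u,v')$, then a counting argument of Lov\'asz~\cite{Lovasz} gives $K_{u,v}\cong K_{u,v'}$. But $v$ can be recovered from $u$ and $K_{u,v}$ by measuring distances in a suitable metric.

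The closest earlier argument is that of Bulatov and Kazeminia~\cite{BK}. We take two ideas from them: obtaining gadgets non-constructively by counting maps into a product, and aiming for a path-shaped subgraph (their ``thick Z-graph''). The passage to a bipartite graph is from~\cite{LGCF}. Our metric does the job of the Cartesian skeleton in the theory of direct products, and our use of convexity is borrowed from the theory of Cartesian products; see~\cite{HIK} for both. To our knowledge, the Separation Lemma, the graph $K_{u,v}$ and this use of the metric are new. Together they replace the factorisation theory, the primitive-positive definitions and the weighted counting problems of~\cite{BK}.

\section{Warm-up: Retractions and Two-Element Lists}\label{sec:warmup}

We first explain, using known ideas, what has to be found in~$H$. Let $M$ be a graph that contains $H$ as a subgraph. A \emph{retraction} of $M$ is a homomorphism $M\to H$ that is the identity on~$H$. Let $\ret(M)$ be the number of retractions. For a set $S$ of two-element subsets of $V(H)$, let $M/S$ be obtained from $M$ by identifying the two vertices of each member of~$S$. Parallel edges are merged whenever we identify vertices. If $M/S$ has a loop, then $\hom(M/S,H)=0$.

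The next lemma is a version of \cite[Theorem~3.1]{squarefree}. Its proof follows Bulatov and Dalmau~\cite{BD}.

\begin{lem}\label{lem:pin}
If $H$ is involution-free, then $\ret(M)\equiv\sum_S\hom(M/S,H)\pmod 2$.
\end{lem}
\begin{proof}
By inclusion--exclusion, $\sum_S(-1)^{|S|}\hom(M/S,H)$ counts the homomorphisms $M\to H$ that are injective on $V(H)$. Each of them restricts to an automorphism of~$H$, so it is, in a unique way, a retraction followed by an automorphism. The sum therefore equals $|\Aut(H)|\cdot\ret(M)$. By Cauchy's theorem, $|\Aut(H)|$ is odd.
\end{proof}

\begin{defn}[enforceable]\label{def:enforce}
A set $A\subseteq V(H)$ is \emph{enforceable} if there are a graph $M\supseteq H$ and a vertex $g\in V(M)\setminus V(H)$ such that, for each $w\in V(H)$, the number of retractions of $M$ with $g\mapsto w$ is odd if and only if $w\in A$.
\end{defn}

\begin{lem}\label{lem:reduction}
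Let $H$ be involution-free. Suppose that $(a,b,c,d)$ is a walk in $H$, that $a$ is not adjacent to~$d$, and that $\{a,c\}$ and $\{b,d\}$ are enforceable. Then $\paris$ reduces to $\parHom{H}$ in polynomial time, with a constant number of queries of linear size.
\end{lem}
\begin{proof}
Note that $a\ne c$ and $b\ne d$, since $a$ is not adjacent to~$d$. Given a graph~$G$, subdivide each edge once to obtain a graph $G'$ on $V(G)\cup E(G)$. To each vertex in $V(G)$ attach, at~$g$, a new copy of a graph enforcing $\{a,c\}$. To each vertex in $E(G)$ attach a new copy of a graph enforcing $\{b,d\}$. Identify all copies of~$H$, and call the result~$M$. Its size is linear in~$|G|$.

A homomorphism $\varphi\colon G'\to H$ extends to the attached graphs independently. So it extends to an odd number of retractions of~$M$ exactly when $\varphi(V(G))\subseteq\{a,c\}$ and $\varphi(E(G))\subseteq\{b,d\}$. We count such $\varphi$ according to the set $I\subseteq V(G)$ that is mapped to~$c$. An edge of $G$ with both ends in $I$ has two possible images, $b$ and~$d$. Any other edge has just one, namely~$b$. Thus $I$ contributes an odd number exactly when it is independent, and $\ret(M)$ has the same parity as the number of independent sets of~$G$. By Lemma~\ref{lem:pin}, it suffices to query the loop-free graphs $M/S$.
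\end{proof}

\section{Proof Outline and Organisation}

It remains to find the walk required by Lemma~\ref{lem:reduction}. Section~\ref{sec:prelims} sets up products and gadgets for bipartite graphs, and Section~\ref{sec:toolbox} introduces the metric. Section~\ref{sec:separation}, the core of the paper, proves the Separation Lemma. Section~\ref{sec:main} uses it to find the walk and deduces Theorem~\ref{thm:main}. Section~\ref{sec:index} is an index of notation.

\section{Preliminaries}\label{sec:prelims}

\paragraph*{Graph theory}
The neighbourhood of a vertex $x$ is denoted by $\Gamma(x)$. Distinct vertices with equal neighbourhoods are \emph{twins}. A \emph{bigraph} is a graph $X$ with an ordered partition of its vertices into independent sets $X^0$ and $X^1$, its \emph{sides}. Subgraphs inherit the sides. Homomorphisms and isomorphisms between bigraphs must map side $i$ into side~$i$. We call a bigraph \emph{thin} if it is connected, has an edge, and has no twins.

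The \emph{product} $X\times Y$ of two bigraphs has sides $X^0\times Y^0$ and $X^1\times Y^1$, and its edges are given by
\begin{equation}\label{eq:nbhd}
\Gamma(x,y)=\Gamma(x)\times\Gamma(y).
\end{equation}
Up to isomorphism, the product is associative and commutative, and a single edge is a unit. A homomorphism to $X\times Y$ is the same as a pair of homomorphisms, one to $X$ and one to~$Y$. (For the factorisation theory of this product, which we do not need, see~\cite{BK,Wang}.) The following is standard.

\begin{obs}\label{obs:thin}
$X\times Y$ is thin if and only if both $X$ and $Y$ are thin.
\end{obs}
\begin{proof}
Either condition implies that $X$ and $Y$ have edges. The projections are then surjective homomorphisms, so the factors of a connected product are connected. Conversely, let $X$ and $Y$ be connected, and let $(x,y)$ and $(x',y')$ be vertices of the product. A walk from $x$ to $x'$ and a walk from $y$ to $y'$ have lengths of equal parity. Padding the shorter one by going back and forth along an edge gives a walk in the product. Finally, when the three bigraphs are connected, all neighbourhoods are non-empty, so by~\eqref{eq:nbhd} the product has twins exactly when a factor does.
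\end{proof}

\paragraph*{Gadgets}
Fix a thin bigraph $B$.

\begin{defn}[gadget, definable]\label{def:gadget}
A \emph{gadget} is a triple $J=(G,\iota,g)$, where $G$ is a connected bigraph, $\iota\colon B\to G$ is a homomorphism, and $g\in V(G)$ is the \emph{root}. A homomorphism from $J$ to a gadget $J'=(G',\iota',g')$ is a homomorphism $h\colon G\to G'$ with $h\circ\iota=\iota'$ and $h(g)=g'$. We write $\hom(J,J')$ for their number. A gadget is \emph{rigid} if its only automorphism is the identity.

For $u\in V(B)$, let $B_u$ be the gadget $(B,\mathrm{id},u)$. A set is \emph{definable} if, for some gadget $J$, it equals
\[
\Omega(J)=\{u\in V(B)\mid \hom(J,B_u)\text{ is odd}\}.
\]
\end{defn}

Thus $\iota(w)$ acts as a vertex pinned to~$w$. Every definable set lies within one side of~$B$.

\begin{obs}\label{obs:closure}
Every neighbourhood in $B$ is definable. If two definable sets meet, then their intersection is definable.
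\end{obs}
\begin{proof}
To define $\Gamma(b)$, add to $B$ a new root adjacent only to~$b$. If $\Omega(J)$ meets $\Omega(J')$, then the two roots lie on the same side. Take disjoint copies of $J$ and $J'$, identify the roots, and identify $\iota(w)$ with $\iota'(w)$ for each $w\in V(B)$. The resulting gadget has $\hom(J,B_u)\hom(J',B_u)$ homomorphisms to~$B_u$.
\end{proof}

\paragraph*{Counting and isomorphism}
The next lemma is Lov\'asz's argument~\cite{Lovasz}, read modulo~$2$ as in~\cite{FJ,squarefree}.

\begin{lem}\label{lem:lovasz}
Let $K$ and $K'$ be rigid gadgets. If $\hom(J,K)\equiv\hom(J,K')\pmod 2$ for every gadget~$J$, then $K\cong K'$.
\end{lem}
\begin{proof}
Let $\inj$ count injective homomorphisms. Sorting homomorphisms by their fibres gives
\[
\hom(J,K)=\sum_\theta\inj(J/\theta,K),
\]
and likewise for~$K'$. Here $\theta$ ranges over the partitions of the vertices of $J$ in which each class lies within a side, and $J/\theta$ is the gadget obtained by identifying the vertices in each class. Induction on the number of vertices of $J$ now gives $\inj(J,K)\equiv\inj(J,K')\pmod 2$ for all~$J$. Since $\inj(K,K)=\inj(K',K')=1$, each of $K$ and $K'$ has an injective homomorphism to the other. As they are finite, they are isomorphic.
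\end{proof}

\section{Toolbox}\label{sec:toolbox}

\subsection{An Additive Metric}

\begin{defn}[the metric $\rho$]\label{def:metric}
For vertices $x,x'$ on the same side of a thin bigraph $X$, let
\[
\lambda(x,x')=\log\frac{|\Gamma(x)|\cdot|\Gamma(x')|}{|\Gamma(x)\cap\Gamma(x')|^2},
\]
with the value $\infty$ if $x$ and $x'$ have no common neighbour. Let $\rho_X(x,x')$ be the minimum of $\sum_{j=1}^k\lambda(x_{j-1},x_j)$ over all sequences $x=x_0,\dots,x_k=x'$ in that side. We omit the subscript $X$ when it is clear.
\end{defn}

\begin{lem}\label{lem:metric}
Let $X$ and $Y$ be thin. Then $\rho_X$ is a metric on each side of~$X$, and it is preserved by isomorphisms. Moreover,
\begin{equation}\label{eq:add}
\rho_{X\times Y}\bigl((x,y),(x',y')\bigr)=\rho_X(x,x')+\rho_Y(y,y').
\end{equation}
\end{lem}
\begin{proof}
The function $\lambda$ is symmetric, non-negative and preserved by isomorphisms. It vanishes exactly when $\Gamma(x)=\Gamma(x')$, that is, when $x=x'$. Taking every second vertex of a walk from $x$ to $x'$ shows that $\rho_X(x,x')$ is finite. So $\rho_X$ is a shortest-path metric with positive lengths.

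By~\eqref{eq:nbhd}, we have $\lambda((x,y),(x',y'))=\lambda(x,x')+\lambda(y,y')$. Projecting a sequence to the two factors gives ``$\ge$'' in~\eqref{eq:add}. Moving first in $X$ with $y$ fixed, and then in $Y$ with $x'$ fixed, gives ``$\le$''.
\end{proof}

\subsection{Convex Subgraphs}\label{sec:convex}

For vertices $x,w,x'$ on one side of a thin bigraph, $w$ lies \emph{between} $x$ and $x'$ if $\rho(x,w)+\rho(w,x')=\rho(x,x')$. An induced subgraph is \emph{convex} if it contains every vertex that lies between two of its vertices. By~\eqref{eq:add} and the triangle inequality, betweenness holds in a product exactly when it holds in every coordinate.

\begin{lem}\label{lem:box}
Let $X_1,X_2,X_3$ be thin. Every convex subgraph $C$ of $X_1\times X_2\times X_3$ has the form $A_1\times A_2\times A_3$, where $A_j$ is an induced subgraph of~$X_j$.
\end{lem}
\begin{proof}
Let $A_j$ be induced by the $j$-th coordinates of the vertices of~$C$. Take two vertices of $C$ on the same side, and replace one coordinate of the first by the corresponding coordinate of the second. The result lies between them, so it is in~$C$. Every vertex of $A_1\times A_2\times A_3$ is obtained from a vertex of $C$ by two such replacements.
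\end{proof}

\section{Separating Vertices}\label{sec:separation}

\subsection{Pair Gadget}

Let $u$ and $v$ be vertices on the same side of the thin bigraph~$B$. We want a rigid gadget that records which definable sets contain both of them. The obvious candidate is $B\times B$, with the diagonal pinned and root $(u,v)$. It need not be rigid: if $B=L\times R$ and $u$ and $v$ agree in~$R$, then the two copies of $R$ can be exchanged. Modulo~$2$, we can simply drop one of these copies.

\begin{defn}[splitting, pair gadget]\label{def:pair}
A \emph{splitting} for $(u,v)$ is an isomorphism from $B$ to a product $L\times R$ under which $u$ and $v$ have the same $R$-coordinate. One always exists, with $L=B$ and $R$ an edge. Fix a splitting with $|V(L)|$ as small as possible. Identify $B$ with $L\times R$, and write $u=(p,t)$ and $v=(q,t)$. The \emph{pair gadget} is
\[
K_{u,v}=(L\times L\times R,\ \Delta,\ z),\qquad\text{where }\Delta(x,s)=(x,x,s)\text{ and }z=(p,q,t).
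\]
\end{defn}

By Observation~\ref{obs:thin}, the bigraphs $L$, $R$ and $L\times L\times R$ are thin. So $K_{u,v}$ is a gadget, and Section~\ref{sec:toolbox} applies to it. The next three proofs use the notation of Definition~\ref{def:pair}.

\begin{lem}\label{lem:count}
For every gadget $J$, the number $\hom(J,K_{u,v})$ is odd if and only if $u,v\in\Omega(J)$.
\end{lem}
\begin{proof}
Let $J=(G,\iota,g)$. Among the homomorphisms $G\to L$ that send each $\iota(x,s)$ to~$x$, let $\alpha_p$ and $\alpha_q$ count those that send $g$ to $p$ and to~$q$, respectively. Let $\beta$ count the homomorphisms $G\to R$ that send each $\iota(x,s)$ to $s$ and send $g$ to~$t$. Then
\[
\hom(J,B_u)=\alpha_p\beta,\qquad \hom(J,B_v)=\alpha_q\beta,\qquad \hom(J,K_{u,v})=\alpha_p\alpha_q\beta .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:rigid}
The gadget $K_{u,v}$ is rigid.
\end{lem}
\begin{proof}
Let $\sigma$ be an automorphism of $K_{u,v}$. It preserves~$\rho$, and it fixes $z$ and every vertex $(x,x,s)$. Let $T$ be the set of all vertices of the form $(p,y,t)$.

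\medskip\noindent\textbf{Claim A:} \emph{$\sigma(T)=T$.}

Choose an edge $e$ of $L$ containing $p$ and an edge $f$ of $R$ containing~$t$, and let $C=e\times L\times f$. The middle coordinate is an isomorphism from $C$ to~$L$, and $T$ is one side of~$C$. On each side of $C$ the first and third coordinates are constant, so $C$ is convex. Hence $\sigma(C)$ is convex, and Lemma~\ref{lem:box} gives $\sigma(C)=A_1\times A_2\times A_3$.

The vertices $(p,p,t)$ and $(p,q,t)$ of $C$ are fixed by~$\sigma$. So the isomorphism $L\cong C\cong A_1\times A_2\times A_3$ takes $p$ to $(p,p,t)$ and $q$ to $(p,q,t)$. These agree in $A_1$ and in~$A_3$, so
\[
B=L\times R\cong A_2\times(A_1\times A_3\times R)
\]
is a splitting for $(u,v)$. As $A_2$ is an induced subgraph of~$L$, minimality gives $A_2=L$. Since $p\in V(A_1)$ and $t\in V(A_3)$, the set $T$ is therefore contained in the corresponding side of $\sigma(C)$, which is $\sigma(T)$. The two sets have the same size, so they are equal.

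\medskip\noindent\textbf{Claim B:} \emph{$\sigma$ fixes every vertex on the side of $z$.}

First consider a vertex $(p,y,t)\in T$. By Claim~A, its image has the form $(p,y',t)$. The two are equally far from the fixed vertex $(y,y,t)$. By~\eqref{eq:add}, this says $\rho(p,y)=\rho(p,y)+\rho(y',y)$, so $y'=y$. Thus $\sigma$ fixes $T$ pointwise.

Now let $(x,y,s)$ be any vertex on the side of~$z$. By~\eqref{eq:add}, the unique vertex of $T$ nearest to it is $(p,y,t)$. Its image has the same nearest vertex in~$T$, so the image has the form $(x',y,s')$. Comparing distances to the fixed vertex $(x,x,s)$ gives
\[
\rho(y,x)=\rho(x',x)+\rho(y,x)+\rho(s',s).
\]
Hence $x'=x$ and $s'=s$, which proves Claim~B.

\medskip
By Claim~B, each vertex on the other side has the same neighbourhood as its image. There are no twins, so $\sigma$ is the identity.
\end{proof}

\begin{lem}\label{lem:recover}
If $K_{u,v}\cong K_{u,v'}$, then $v=v'$.
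\end{lem}
\begin{proof}
Let $W$ be the set of vertices $w$ of $B$, on the side of~$u$, such that $\rho(z,\Delta(w))=\rho_B(u,w)$. An isomorphism of gadgets respects the root, the map from $B$ and the metric. So $W$ depends only on $u$ and the isomorphism type of $K_{u,v}$. For $w=(x,s)$, equation~\eqref{eq:add} gives
\[
\rho(z,\Delta(w))=\rho(p,x)+\rho(q,x)+\rho(t,s)=\rho_B(u,w)+\rho(q,x).
\]
Hence $W$ consists of the vertices of the form $(q,s)$, and $v=(q,t)$ is the unique vertex of $W$ nearest to $u=(p,t)$. The same argument, applied to $K_{u,v'}$, shows that this nearest vertex is~$v'$.
\end{proof}

\subsection{Separation Lemma}

\begin{lem}[Separation Lemma]\label{lem:separation}
Let $u,v,v'$ be distinct vertices on the same side of a thin bigraph~$B$. Then some definable set contains $u$ and exactly one of $v$ and~$v'$.
\end{lem}
\begin{proof}
By Lemmas~\ref{lem:rigid} and~\ref{lem:recover}, the gadgets $K_{u,v}$ and $K_{u,v'}$ are rigid and not isomorphic. By Lemma~\ref{lem:lovasz}, there is a gadget $J$ for which exactly one of $\hom(J,K_{u,v})$ and $\hom(J,K_{u,v'})$ is odd. By Lemma~\ref{lem:count}, the set $\Omega(J)$ is as required.
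\end{proof}

\section{Involution-free Graphs}\label{sec:main}

\subsection{Finding a Definable Path}

In a bigraph, a walk $(a,b,c,d)$ is an induced path exactly when $a$ is not adjacent to~$d$.

\begin{lem}\label{lem:path}
Let $B$ be a thin bigraph that has an induced four-vertex path. Then $B$ has an induced path $(a,b,c,d)$ such that $\{a,c\}$ and $\{b,d\}$ are definable.
\end{lem}
\begin{proof}
Choose an induced path $(a,b,c,d)$ together with definable sets $A\supseteq\{a,c\}$ and $D\supseteq\{b,d\}$ so that $|A|+|D|$ is as small as possible. A choice exists, because $\Gamma(b)$ and $\Gamma(c)$ are definable. By Observation~\ref{obs:closure} and minimality, $A\subseteq\Gamma(b)$. Suppose that there is a vertex $w\in A\setminus\{a,c\}$.
\begin{itemize}\setlength{\itemsep}{0pt}
\item If $w$ is adjacent to $d$, then $(a,b,w,d)$ is also an induced path. Lemma~\ref{lem:separation} gives a definable set $\Omega$ that contains $a$ and exactly one of $c$ and~$w$.
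\item If $w$ is not adjacent to $d$, then $(w,b,c,d)$ is also an induced path. Lemma~\ref{lem:separation} gives a definable set $\Omega$ that contains $c$ and exactly one of $a$ and~$w$.
\end{itemize}
In both cases, $A\cap\Omega$ is a definable proper subset of $A$ that contains the first and third vertices of one of the two paths. This contradicts minimality, so $A=\{a,c\}$. Reversing the path shows in the same way that $D=\{b,d\}$.
\end{proof}

\begin{lem}\label{lem:walk}
Every involution-free graph $H$ with at least two vertices has a walk $(a,b,c,d)$ such that $a$ is not adjacent to $d$ and the sets $\{a,c\}$ and $\{b,d\}$ are enforceable.
\end{lem}
\begin{proof}
Exchanging two twins, or the ends of an isolated edge, is an automorphism of order~$2$. So $H$ has no twins and no isolated edge. In particular, it has at most one isolated vertex. Hence some vertex $c_0$ has distinct neighbours $b_0$ and~$d_0$. These are not twins, so we can name them so that there is a vertex $a_0\in\Gamma(b_0)\setminus\Gamma(d_0)$.

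The \emph{double cover} of $H$ is the bigraph with sides $V(H)\times\{0\}$ and $V(H)\times\{1\}$ in which $(x,0)$ is adjacent to $(y,1)$ whenever $x$ is adjacent to~$y$. It contains the induced path $((a_0,0),(b_0,1),(c_0,0),(d_0,1))$. Let $B$ be the component containing this path, and let $\pi\colon B\to H$ be the projection. Since $H$ has no twins, $B$ is thin. Let $(a,b,c,d)$ be the image under $\pi$ of the path given by Lemma~\ref{lem:path}. This is a walk in which $a$ is not adjacent to~$d$. It remains to show that $\pi(\Omega(J))$ is enforceable whenever $J=(G,\iota,g)$ is a gadget with $|\Omega(J)|=2$.

Form $M$ from disjoint copies of $G$ and $H$ by identifying $\iota(w)$ with $\pi(w)$ for each $w\in V(B)$. As $\Omega(J)$ is non-empty, $\iota$ has a left inverse and is injective, so no two vertices of $H$ are merged. As $|\Omega(J)|=2$, the root $g$ is not of the form $\iota(w)$, so it remains outside~$H$.

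Each homomorphism $h\colon G\to B$ with $h\circ\iota=\mathrm{id}$ gives a retraction of $M$ that equals $\pi\circ h$ on~$G$. (In particular, $M$ has no loop.) Every retraction $r$ arises from exactly one such~$h$, namely the map that sends each $y\in G^i$ to $(r(y),i)$. Indeed, this map is a homomorphism to the double cover that sends $\iota(w)$ to~$w$, and its image lies in $B$ because $G$ is connected. Since $\pi$ is injective on each side, $M$ and $g$ enforce $\pi(\Omega(J))$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:star}, $\parHom{H}$ and $\parHom{H^*}$ are the same problem. If $H^*$ has no vertices, then $\hom(G,H^*)$ is $1$ when $G$ has no vertices and $0$ otherwise. If $H^*$ has one vertex, then $\hom(G,H^*)$ is $1$ when $G$ has no edges and $0$ otherwise. This proves the first part.

If $H^*$ has at least two vertices, then Lemmas~\ref{lem:walk} and~\ref{lem:reduction}, applied to~$H^*$, give the stated reduction. By Theorem~\ref{thm:IS}, $\parHom{H}$ is $\parP$-complete.

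Finally, suppose that $\parHom{H}$ can be solved in time $\exp(o(|G|))$. The queries have linear size, so the same holds for $\paris$. A graph with an isolated vertex has an even number of independent sets, and any other graph with $m$ edges has size at most~$3m$. So $\paris$ can be solved in time $\exp(o(m))$, and by Theorem~\ref{thm:IS} the rETH fails.
\end{proof}

\section{Index of Symbols and Definitions}\label{sec:index}

\begin{center}
\begin{tabular}{@{}l|ll@{}}
bigraph, thin, $X\times Y$ & bipartite graphs with fixed sides, and their product & Sec.~\ref{sec:prelims}\\
convex & closed under betweenness & Sec.~\ref{sec:convex}\\
definable, $\Omega(J)$ & subset of $V(B)$ selected by a gadget, mod 2 & Def.~\ref{def:gadget}\\
enforceable & subset of $V(H)$ selected by retractions, mod 2 & Def.~\ref{def:enforce}\\
gadget, $B_u$ & rooted connected bigraph with pinned vertices & Def.~\ref{def:gadget}\\
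$H^*$ & involution-free reduction of $H$ & Eq.~\eqref{eq:star}\\
$K_{u,v}$ & pair gadget, built from a minimal splitting & Def.~\ref{def:pair}\\
$\rho$ & metric that is additive under products & Def.~\ref{def:metric}
\end{tabular}
\end{center}

\end{document}
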